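\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Entropy and Lyapunov exponents of $N$-particle dynamics with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the exponential instability of $N$ point charges in dimension three, in the mean field scaling and without cut-off. At Gibbs equilibrium, the sum of the positive Lyapunov exponents, and hence the Kolmogorov--Sinai entropy, is at most $CN\sqrt{\log\log N}$. The entropy per particle tends to zero if the potential is softened at a length $N^{-1/2}(\log N)^2$ or more. The corresponding finite time bounds hold for a hot gravitational system with a softening length as small as $N^{-1}(\log N)^2$.
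\end{abstract}

\section{Introduction}

The sensitivity of a differential system $dZ/dt=F(Z)$ to its initial condition is described by the Jacobian matrix $J(t)$ of the flow. If $s_k(J)$ are the singular values of $J$, the total expansion is
\[
\Gamma(J)=\sum_k\log^+s_k(J)=\max_{k\ge0}\log\|\Lambda^kJ\|.
\]
It is subadditive under products. With $\|\cdot\|_1$ the trace norm, it satisfies
\begin{equation}\label{trace}
\Gamma(J(t))\le\int_0^t\|\nabla F(Z(s))\|_1\,ds.
\end{equation}
Under an invariant measure, $\Gamma(J(t))/t$ converges to the sum of the positive Lyapunov exponents \cite{Os}, whose average bounds the Kolmogorov--Sinai entropy \cite{Ru1}. Trace estimates are well suited to large systems, because the right-hand side of \eqref{trace} is usually proportional to the number of degrees of freedom; see \cite{Ru2}, \cite{Si}.

We are interested in the particle system
\begin{equation}\label{system}
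\dot X_i=V_i,\qquad \dot V_i=-\nabla_iU(X),\qquad
U(x)=\frac1N\sum_{i<j}\phi(x_i-x_j),
\end{equation}
with $X_i\in\T^3=\R^3/\mathbb Z^3$ and $V_i\in\R^3$. Let $g$ be the periodic Coulomb potential, $-\Delta g=\delta_0-1$, $\int g=0$. Fix a smooth radial probability density $\chi$, supported in the unit ball, with $\hat\chi\ge0$. We take
\[
\phi=\pm g_\varepsilon,\qquad g_\varepsilon=g\star\varepsilon^{-3}\chi(\cdot/\varepsilon),\qquad g_0=g,\qquad 0\le\varepsilon\le\tfrac14 .
\]
The sign $+$ describes a plasma, and the main case is $\varepsilon=0$. The sign $-$ describes gravitation, for which we require $\varepsilon>0$. In these units the plasma period, or the free fall time, is of order $1$.

The exponential instability of the $N$-body problem was observed numerically by Miller \cite{Mi}, and its dependence on $N$ has been debated since. A geometric argument in \cite{GS} suggests a rate of order $N^{-1/3}$. The simulations of \cite{KS} and the theory of \cite{GHH} give a rate essentially independent of $N$. The latter attributes it to encounters at distance $N^{-1/2}$, so that a larger softening should weaken it. The simulations of \cite{HM} suggest a growth like $\log N$. We refer to \cite{UNBTF} for plasmas. These works are numerical or heuristic, and mostly follow a single perturbation.

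On the mathematical side, Barr\'e, Hauray and Jabin \cite{BHJ} proved a stability estimate, uniform in $N$, at Gibbs equilibrium. It concerns forces less singular than Coulomb's, and separations above a length depending on $N$. For the exact Coulomb and Newton forces, He and Lin \cite{HL1}, \cite{HL2} recently proved that trajectories stay close to the mean field characteristics on a short time interval. Such estimates do not control $J(t)$ as $t\to\infty$.

Inequality \eqref{trace} does not help directly either. Since $\nabla^2g\notin L^1$, its right-hand side has infinite mean. If one discards the encounters closer than $1/N$ and uses that the equation is of second order, one is led to a rate $\sqrt{\log N}$, to which all length scales contribute. We show that only the scales within a power of $\log N$ of $N^{-1/2}$ matter.

\medskip

Given $\beta>0$ and $E\in(0,\infty]$, define
\begin{equation}\label{gibbs}
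\nu(x)=\frac1{\mathcal Z}e^{-\beta U(x)}\one_{U(x)\ge-E},\qquad
d\mu=\nu(x)\,dx\prod_{i=1}^N\Big(\frac\beta{2\pi}\Big)^{3/2}e^{-\beta|v_i|^2/2}dv_i,
\end{equation}
where $\mathcal Z$ normalizes $\nu$. Let $\sigma=\inf\{t:U(X(t))<-E\}$. If $E=\infty$, then $\mu$ is the Gibbs measure and $\sigma=\infty$. A finite $E$ serves to exclude gravitational collapse. We call $\mu$ \emph{admissible with constant $M$} if
\begin{equation}\label{adm}
\|\nu\|_{L^2(\T^{3N})}\le M,\qquad \|\nu_2\|_{L^\infty(\T^6)}\le M,
\end{equation}
where $\nu_2$ is the two-particle marginal of $\nu$. Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be admissible with constant $M$, and set
\[
\omega^2=\begin{cases}\log\log N&\text{if }\varepsilon<N^{-1/2}(\log N)^2,\\[1mm]
\dfrac{\log N}{\varepsilon\sqrt N}&\text{if }\varepsilon\ge N^{-1/2}(\log N)^2.\end{cases}
\]
There are $C$ and $N_0$, depending only on $\beta$, $M$ and $\chi$, such that for $N\ge N_0$ and $t\ge1$,
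\[
\frac1N\int_{\{\sigma>t\}}\Gamma(J(t))\,d\mu\le C\big(\omega t+1+|\log\omega|\big).
\]
\end{theorem}

Condition \eqref{adm} is checked in Section \ref{examples}. This gives two applications.

\begin{cor}[Plasma]\label{plasma}
Let $\phi=g_\varepsilon$ with $0\le\varepsilon\le1/4$, and let $\mu$ be the Gibbs measure at any $\beta>0$. For $N\ge N_0(\beta)$, the entropy $h(\mu)$ and the Lyapunov exponents $\lambda_k$ of \eqref{system} satisfy
\[
h(\mu)\le\int\sum_{k=1}^{6N}\lambda_k^+\,d\mu\le C_\beta\,N\omega.
\]
In particular $h(\mu)\le C_\beta N\sqrt{\log\log N}$ for point charges, and $h(\mu)/N\to0$ if $\varepsilon\ge N^{-1/2}(\log N)^2$.
\end{cor}

\begin{cor}[Gravitation]\label{gravity}
There are $\beta_0,c>0$ with the following property. Let $\phi=-g_\varepsilon$, $N^{-1}(\log N)^2\le\varepsilon\le1/4$, $\beta\le\beta_0$ and $E=N\varepsilon$. Then the conclusion of Theorem \ref{main} holds, and $\mu(\sigma\le t)\le C(1+t)e^{-cN\varepsilon}$, with constants independent of $N$, $\varepsilon$ and $t$.
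\end{cor}

To our knowledge these are the first such estimates for the Coulomb potential. They show that, for any $a>0$, only a vanishing fraction of the exponents of the plasma can exceed $(\log N)^a$. They also confirm, for the mean exponent, one half of the softening threshold of \cite{GHH}. Note that this threshold lies far below the interparticle distance $N^{-1/3}$.

The theorem falls short of the expected behavior $h(\mu)\asymp N$ in two ways. We do not remove the factor $\sqrt{\log\log N}$, and we prove no lower bound. It also gives no useful bound on the largest exponent alone.

\medskip
{\bf Idea of the proof.} We work on time intervals of length about $1/\log N$. Close encounters are absorbed in a metric adapted to the configuration. Intermediate ones are bounded in absolute value, which produces the double logarithm. Distant ones cancel along straight lines, so we have to compare true and straight trajectories.

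As in \cite{BHJ}, this comparison is made in an averaged $\ell^1$ norm, and the nearest neighbors are handled by invariance of the measure. At the Coulomb singularity we have no suitable Lipschitz bound along the true trajectories. We use instead a one-sided inequality, Lemma \ref{point}. Its Lipschitz constant involves only the straight lines, and its error term almost vanishes on average.

\section{Two examples of admissible measures}\label{examples}

Throughout, $L=\log N$, $N$ is large, and $|x|$ is the distance to $0$ in $\T^3$. Constants may depend on $\beta$, $M$ and $\chi$, but not on $N$ or $\varepsilon$. We use the standard bounds
\begin{equation}\label{kernel}
g_\varepsilon\ge-c_0,\qquad|\nabla^ng_\varepsilon(x)|\le C(|x|+\varepsilon)^{-1-n},\quad0\le n\le3.
\end{equation}
We denote by $U'$ the part of $U$ which involves neither $x_1$ nor $x_2$.

\subsection{The repulsive case}

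\begin{prop}\label{rep}
If $\phi=g_\varepsilon$ and $E=\infty$, then $\mu$ is admissible with a constant depending only on $\beta$.
\end{prop}

The bound on $\nu_2$ is that of \cite{MS} and \cite[Lemma 3.2]{BHJ}. Uniform bounds on the partition function are also known, see \cite{DJ}, \cite{WZ}. We give a short proof, uniform in $\varepsilon$, based on Mermin's inequality \cite{Me}.

\medskip
{\bf Proof of Proposition \ref{rep}.} We have $U-U'\ge-2c_0$. Since $\int\phi=0$, Jensen's inequality in $(x_1,x_2)$ gives $\mathcal Z\ge\int e^{-\beta U'}$. Hence $\nu_2\le e^{2\beta c_0}$.

Jensen's inequality also gives $\mathcal Z(\beta)\ge1$, so $\|\nu\|_{L^2}^2\le\mathcal Z(2\beta)$. As $\partial_\beta\log\mathcal Z=-\E_\nu U$, it is enough to prove $\E_\nu U\ge-C$, uniformly for $\beta$ in bounded intervals.

Fix $k\in2\pi\mathbb Z^3\setminus\{0\}$ and put
\[
f=\sum_i\cos(k\cdot x_i),\qquad \xi_i=\frac k{|k|}\sin(k\cdot x_i),\qquad A=\beta\,\xi\cdot\nabla U-\operatorname{div}\xi.
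\]
Integration by parts gives
\[
\E_\nu[fA]=\E_\nu[\xi\cdot\nabla f]=-\frac{N|k|}2,\qquad
\E_\nu A^2=\E_\nu\big[\tr((\nabla\xi)^2)+\beta\nabla^2U(\xi,\xi)\big].
\]
This is legitimate for $\varepsilon=0$ too, because $\nu$ then vanishes to infinite order at collisions. The trace has mean $N|k|^2/2$. By the bound on $\nu_2$,
\[
\E_\nu|\nabla^2U(\xi,\xi)|\le CN\int_{\T^3}\frac{\min(1,|k|^2|x|^2)}{|x|^3}\,dx\le CN\log|k|.
\]
The Cauchy--Schwarz inequality thus yields $\E_\nu f^2\ge\frac N2(1-C|k|^{-2}\log|k|)$. By translation invariance,
\[
\E_\nu f^2=\frac N2\Big(1+(N-1)\,\E_\nu\cos(k\cdot(x_1-x_2))\Big).
\]
Since $0\le\hat\phi(k)\le|k|^{-2}$, Parseval's formula gives
\[
\E_\nu U=\frac{N-1}2\sum_{k\ne0}\hat\phi(k)\,\E_\nu\cos(k\cdot(x_1-x_2))\ge-C\sum_{k\ne0}\frac{\log|k|}{|k|^4},
\]
and the last series converges.\cqfd

Corollary \ref{plasma} follows from this proposition and Theorem \ref{main}. Indeed the sets of bounded total energy are compact and invariant, and they avoid collisions when $\varepsilon=0$. The theorem of Oseledets and Ruelle's inequality apply on each of them. One concludes with Fatou's lemma as $t\to\infty$.

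\subsection{The attractive case}

\begin{prop}\label{att}
Under the assumptions of Corollary \ref{gravity}, $\mu$ is admissible with a constant independent of $N$ and $\varepsilon$, and $\mu(\sigma\le t)\le C(1+t)e^{-cN\varepsilon}$.
\end{prop}

In both cases, conservation of volume and energy implies that for every $F\ge0$,
\begin{equation}\label{inv}
\int_{\{\sigma>t\}}F(Z(t))\,d\mu\le\int F\,d\mu .
\end{equation}

{\bf Proof of Proposition \ref{att}.} We use the inequality of Gin\'e, Lata{\l}a and Zinn \cite{GLZ}, see also \cite{HR}. Let $x_1,\dots,x_n$ be independent and identically distributed, and let $f$ be bounded and symmetric with $\E f(x,x_1)=0$ for all $x$. Then, for a universal $K$,
\[
\mathbb P\Big(\Big|\sum_{i<j}f(x_i,x_j)\Big|\ge s\Big)\le K\exp\Big(-\frac1K\min\Big\{\frac{s^2}{d^2},\frac sd,\Big(\frac sb\Big)^{2/3},\Big(\frac sa\Big)^{1/2}\Big\}\Big),
\]
where $a=\|f\|_\infty$, $b^2=n\sup_x\E f(x,x_1)^2$ and $d^2=n^2\E f(x_1,x_2)^2$.

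For uniform points and $f(x,y)=\phi(x-y)/N$, we have $a\le C/E$, $b^2\le C/N$ and $d\le C$. Therefore
\begin{equation}\label{tail}
\operatorname{Leb}\{|U|\ge s\}+\operatorname{Leb}\{|U'|\ge s\}\le Ce^{-c_1s},\qquad0\le s\le2E,
\end{equation}
with $c_1$ independent of $\beta$. Take $\beta_0=c_1/4$. Then \eqref{tail} gives $\mathcal Z\ge1/C$, $\|\nu\|_{L^2}\le C$ and $\int e^{-3\beta U'}\one_{U'\ge-2E}\le C$.

Since $\phi\le c_0$, the condition $U\ge-E$ implies $U'\ge-2E$. Moreover $|\phi|/N\le C$. H\"older's inequality in $x_3,\dots,x_N$ therefore gives
\[
\nu_2\le C\Big(\int e^{-3\beta U'}\one_{U'\ge-2E}\Big)^{1/3}\Big(\int_{\T^3}e^{-3\beta\phi/N}\Big)^{2(N-2)/3}\le C,
\]
because the last integral is at most $1+C\|\phi\|_{L^1}/N$.

Finally let $\mathcal B=\{U<1-E\}$. By \eqref{tail} and the $L^2$ bound, $\mu(\mathcal B)\le Ce^{-c_1E/2}$. A trajectory with $\sigma\le t$ either starts in $\mathcal B$ or satisfies $\int_0^\sigma\one_{\mathcal B}|dU/ds|\,ds\ge1$. Now $|dU/ds|\le C\varepsilon^{-2}\sum_i|V_i|$, and positions and velocities are independent under $\mu$. By \eqref{inv},
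\[
\mu(\sigma\le t)\le(1+CtN^3)\,\mu(\mathcal B).
\]
The factor $N^3$ is absorbed since $E\ge L^2$.\cqfd

\section{Some bounds along the free flow}

From now on $\mu$ is admissible. Set
\[
R=\max(\varepsilon,N^{-1/2}L^2),\qquad m=R\sqrt N\ge L^2,\qquad w_n(x)=(|x|+R)^{-n}.
\]
Let $\psi=\pm g_R$, with the same sign as $\phi$, and let $U_R$ be the corresponding potential energy. Since $\nabla g$ is harmonic away from $0$, the function $\nabla(\phi-\psi)$ is supported in $\{|x|\le R\}$.

We fix $\tau\in[1/(2L),1/L]$. For an initial condition $Z=(x,v)$ we write $Y_i(t)=x_i+tv_i$, and $Y_{ij}=Y_i-Y_j$, $X_{ij}=X_i-X_j$. The first lemma is the one-sided inequality announced above.

\begin{lemma}\label{point}
Let $\Delta(x,y)=|\nabla\psi(x)-\nabla\psi(y)|+R\,|\nabla^2\psi(x)-\nabla^2\psi(y)|$. There are constants $C_0$, $C$ such that for all $x,y\in\T^3$,
\[
\Delta(x,y)\le C_0\big(w_2(x)-w_2(y)\big)+C\min\big\{|x-y|\,w_3(y),\,w_2(y)\big\}.
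\]
\end{lemma}

The first term on the right has no absolute value. The next lemma shows that its sum over all pairs is small.

\begin{lemma}\label{cancel}
Let $W(x)=N^{-1}\sum_{i\ne j}w_2(x_i-x_j)$. For $t\le\tau$,
\[
\int_{\{\sigma>\tau\}}|W(X(t))-W(Y(t))|\,d\mu\le CR^{-1/2}.
\]
\end{lemma}

We also need the cancellations along straight lines, and a way to discard slow encounters.

\begin{lemma}\label{free}
For $t\le\tau$,
\[
\E_\mu\sum_i\Big|\int_0^t\nabla_iU_R(Y(s))\,ds\Big|\le C\sqrt N,\qquad
\E_\mu\Big\|\int_0^t\nabla^2U_R(Y(s))\,ds\Big\|_1\le C\,\frac Nm.
\]
\end{lemma}

\begin{lemma}\label{slow}
There are measurable functions $\theta_{ij}(t,Z)=\theta_{ji}(t,Z)\in\{0,1\}$ such that
\begin{align}
&\max_i\frac1N\sum_{j\ne i}\int_0^\tau\theta_{ij}\,w_3(Y_{ij})\,dt\le C&&\text{for every }Z,\label{row}\\
&\E_\mu\frac1N\sum_{i\ne j}(1-\theta_{ij})\,w_2(Y_{ij})\le C\sqrt N&&\text{for every }t\le\tau.\label{rest}
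\end{align}
\end{lemma}

In the proofs, $\E_0$ denotes expectation for independent uniform positions and independent Maxwellian velocities. This law is invariant under the free flow, and \eqref{adm} gives
\begin{equation}\label{transfer}
\E_\mu|F|\le M(\E_0F^2)^{1/2}.
\end{equation}
We also use that for $y\in\T^3$, $u\ne0$ and $\rho>0$,
\begin{equation}\label{line}
\int_0^\tau\max(|y+tu|,\rho)^{-3}\,dt\le C\Big(1+\frac1{|u|}\Big)\rho^{-2}.
\end{equation}
Indeed the integral along a whole line in $\R^3$ is at most $C/(|u|\rho^2)$, and only $C(1+|u|)$ lattice points are involved.

\medskip
{\bf Proof of Lemma \ref{point}.} By \eqref{kernel} we may choose $C_0$ with $|\nabla\psi|+R|\nabla^2\psi|\le C_0w_2$. If $|x-y|\ge(|y|+R)/2$, then
\[
\Delta(x,y)\le C_0\big(w_2(x)-w_2(y)\big)+2C_0w_2(y),\qquad w_2(y)\le2|x-y|\,w_3(y).
\]
Otherwise $w_3\le8w_3(y)$ on the shortest segment from $y$ to $x$. The gradients of $\nabla\psi$, $R\nabla^2\psi$ and $w_2$ are all bounded by $Cw_3$, so
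\[
\Delta(x,y)+C_0|w_2(x)-w_2(y)|\le C|x-y|\,w_3(y)\le Cw_2(y).
\]
The claim follows in both cases.\cqfd

{\bf Proof of Lemma \ref{cancel}.} For uniform points on the torus, the differences $x_i-x_j$, $i<j$, are pairwise independent. Hence $\E_0(W-\E_0W)^2\le2\|w_2\|_{L^2}^2\le C/R$. We bound $W(X(t))-\E_0W$ by \eqref{inv} and \eqref{transfer}. We bound $W(Y(t))-\E_0W$ by \eqref{transfer} and invariance under the free flow.\cqfd

{\bf Proof of Lemma \ref{free}.} Let $u=v_1-v_2$. We have $w_2\star w_2(z)\le C/(|z|+R)$. For $s\le1$ the density of $su$ on $\T^3$ is at most $Cs^{-3}$, so $\E_0|su|^{-1}\le C/s$. It follows that
\[
\E_0\Big(\int_0^\tau w_2(Y_{12})\,dt\Big)^2\le2\tau\int_0^\tau\E_0(w_2\star w_2)(su)\,ds\le C\tau\int_0^\tau\frac{ds}{s+R}\le C.
\]
Given the velocities, $\int_0^\tau w_3(Y_{12})\,dt$ has mean $\tau\int w_3\le C\tau L\le C$. By \eqref{line} it is at most $C(1+|u|^{-1})R^{-2}$. Hence
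\[
\E_0\Big(\int_0^\tau w_3(Y_{12})\,dt\Big)^2\le CR^{-2}.
\]

Given $(x_i,v_i)$, the variables $\int_0^t\nabla\psi(Y_{ij})\,ds$, $j\ne i$, are independent and centered. So $\E_0|\int_0^t\nabla_iU_R(Y)\,ds|^2\le C/N$, and \eqref{transfer} gives the first claim.

The same remark applies to $\nabla^2\psi$ and controls the diagonal blocks of $\int_0^t\nabla^2U_R(Y)\,ds$. Each other block consists of a single pair. The squared Hilbert--Schmidt norm therefore has mean at most $CR^{-2}$. The trace norm is at most $\sqrt{3N}$ times the Hilbert--Schmidt norm, and $\sqrt N/R=N/m$.\cqfd

{\bf Proof of Lemma \ref{slow}.} Let $\theta'_{ij}$ be the indicator of
\[
N|v_i-v_j|\,(|Y_{ij}(t)|+R)^2\ge L^2,
\]
and set $a_{ij}=N^{-1}\int_0^\tau\theta'_{ij}w_3(Y_{ij})\,dt$. Apply \eqref{line} with $\rho=\max\{R,L(N|v_i-v_j|)^{-1/2}\}$. This gives $a_{ij}\le C(m^{-2}+L^{-2})\le C_1L^{-2}$.

Under $\E_0$ and given $(x_i,v_i)$, the $a_{ij}$ are independent, and the sum of their means is at most $\tau\int w_3\le C_2$. Since $e^a\le1+2a$ on $[0,1]$,
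\[
\E_0\exp\Big(\frac{L^2}{C_1}\sum_{j\ne i}a_{ij}\Big)\le\exp\Big(\frac{2C_2L^2}{C_1}\Big).
\]
Let $\mathcal G$ be the event that $\sum_{j\ne i}a_{ij}\le2C_2+C_1$ for all $i$. By Markov's inequality and \eqref{transfer}, $\mu(\mathcal G^c)\le M(Ne^{-L^2})^{1/2}$. We take $\theta_{ij}=\theta'_{ij}\one_{\mathcal G}$, so that \eqref{row} holds.

The event $\mathcal G^c$ contributes at most $NR^{-2}\mu(\mathcal G^c)\le C$ to \eqref{rest}. Under $\mu$ and given the velocities, $Y_{ij}(t)$ has density at most $M$. Also $\mu(|v_i-v_j|\le s)\le Cs^3$. The pairs with $\theta'_{ij}=0$ thus contribute at most
\[
CN\int w_2(y)\Big(\frac{L^2w_2(y)}N\Big)^3dy\le\frac{CL^6}{N^2R^5}=C\sqrt N\,\frac{L^6}{m^5}\le C\sqrt N.
\]
\cqfd

\section{Proof of Theorem \ref{main}}

We first estimate the expansion on $[0,\tau]$, and write $\E'$ for integration against $\mu$ on $\{\sigma>\tau\}$. By \eqref{inv} and \eqref{adm}, for $t\le\tau$ and $f\ge0$,
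\begin{equation}\label{pair}
\E'\big[(1+|V_i(t)-V_j(t)|)\,f(X_{ij}(t))\big]\le C\int_{\T^3}f.
\end{equation}
Let $\kappa=1$ if $R>\varepsilon$ and $\kappa=0$ otherwise. If $\kappa=1$, then $\omega^2=\log L\ge1$. If $\kappa=0$, then $\phi=\psi$ and $\omega^2=L/m$. In both cases
\begin{equation}\label{param}
L/m\le\omega^2,\qquad1/m\le\omega,\qquad\kappa\tau\le\omega^2.
\end{equation}

For a $3\times3$ matrix $A$, let $T_{ij}(A)=(e_i-e_j)(e_i-e_j)^T\otimes A$, acting on $\R^{3N}$, and let $P_{ij}=T_{ij}(I)$. Then $\|T_{ij}(A)\|_1\le6|A|$, $0\le P_{ij}\le2$, and
\[
\nabla^2U(x)=\frac1N\sum_{i<j}T_{ij}\big(\nabla^2\phi(x_i-x_j)\big).
\]
The linearized equation is $\dot\xi=\eta$, $\dot\eta=-\nabla^2U(X)\xi$. We modify it in two ways.

\medskip
{\bf A change of variables.} As in classical averaging, we remove the oscillating part of the Hessian. Put
\[
B(t)=\frac1N\sum_{i<j}\int_0^t\theta_{ij}\,T_{ij}\big(\nabla^2\psi(Y_{ij})\big)\,ds,\qquad\zeta=\eta+B\xi.
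\]
By \eqref{row}, the operator norm of $B$ is bounded. Since $|\nabla^2\psi|\le Cw_2/R$, Lemma \ref{free} and \eqref{rest} control its trace norm:
\begin{equation}\label{B}
\|B(t)\|\le C,\qquad\E_\mu\|B(t)\|_1\le CN/m.
\end{equation}
The vector $(\xi,\zeta)$ solves the linear equation with matrix
\[
\mathcal A=\begin{pmatrix}-B&I\\-H_1-H_2-H_3-B^2&B\end{pmatrix},\qquad H_1=\nabla^2U_R(X)-\dot B.
\]
Here $H_2+H_3=\nabla^2(U-U_R)(X)$. With $r=N^{-1/2}L^{-1}$, the matrix $H_2$ contains the pairs with $|X_{ij}|+\varepsilon>r$, and $H_3$ the others.

\medskip
{\bf A change of metric.} Define
\[
q(x)=\Big(\frac1{|x|+\varepsilon}-\frac1{2r}\Big)_+,\qquad
Q=\omega^2I+\sum_{i<j}q(X_{ij})^2P_{ij},\qquad
G=\begin{pmatrix}Q&0\\0&I\end{pmatrix}.
\]
The matrix $G$ depends only on the current configuration. Note that $q=0$ if $\kappa=0$.

Consider $k$ independent solutions $z_a=(\xi_a,\zeta_a)$. The logarithmic derivative of $\det\langle z_a,Gz_b\rangle$ is the trace of $G^{-1/2}(\dot G+G\mathcal A+\mathcal A^TG)G^{-1/2}$ against an orthogonal projection. Hence the logarithm of the volume they span, measured with $G$, increases by at most
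\[
\int_0^\tau\Big(\|G^{1/2}\mathcal AG^{-1/2}\|_1+\frac12\|Q^{-1/2}\dot QQ^{-1/2}\|_1\Big)dt.
\]
We have $\zeta=\eta$ at time $0$. Returning from $\zeta$ to $\eta$ at time $\tau$ costs at most $\|B(\tau)\|_1/\omega$, because $\Gamma(I+T)\le\|T\|_1$ for any $T$. Moreover
\[
\|Q^{1/2}\|_1=3N\omega+\|Q^{1/2}-\omega\|_1,\qquad
\|Q^{1/2}BQ^{-1/2}\|_1\le\|B\|_1+\frac{\|B\|}\omega\|Q^{1/2}-\omega\|_1,
\]
and $\omega\ge1$ whenever $Q^{1/2}\ne\omega$. Estimating the four blocks of $G^{1/2}\mathcal AG^{-1/2}$ separately, we obtain
\begin{equation}\label{split}
\Psi(Z):=\Gamma\big(G(Z(\tau))^{1/2}J(\tau)\,G(Z)^{-1/2}\big)\le3N\omega\tau+C(S_1+S_2+S_3),
\end{equation}
with
\begin{align*}
S_1&=\frac1\omega\int_0^\tau\|H_1\|_1\,dt+\frac1\omega\|B(\tau)\|_1+\Big(1+\frac1\omega\Big)\int_0^\tau\|B\|_1\,dt,\\
S_2&=\frac1\omega\int_0^\tau\|H_2\|_1\,dt,\\
S_3&=\int_0^\tau\Big(\|H_3Q^{-1/2}\|_1+\|Q^{1/2}-\omega\|_1+\|Q^{-1/2}\dot QQ^{-1/2}\|_1\Big)dt.
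\end{align*}
Both $S_2$ and $S_3$ vanish if $\kappa=0$.

\subsection{Bound on $S_1$}

This is where true and straight trajectories are compared. Put
\[
\delta_i=\sup_{t\le\tau}|X_i(t)-Y_i(t)|,\qquad D=\frac1N\sum_{i\ne j}\int_0^\tau\Delta(X_{ij},Y_{ij})\,dt.
\]
The variable $D$ is bounded for each $N$. Write the potential gradient as
\[
\nabla U(X)=\nabla U_R(Y)+\big(\nabla U_R(X)-\nabla U_R(Y)\big)+\nabla(U-U_R)(X).
\]
Integrating \eqref{system} twice gives
\[
\sum_i\delta_i\le\int_0^\tau\sum_i\Big|\int_0^t\nabla_iU_R(Y)\,ds\Big|dt+\tau D+\frac\tau N\sum_{i\ne j}\int_0^\tau|\nabla(\phi-\psi)(X_{ij})|\,dt.
\]
Since $\|\nabla(\phi-\psi)\|_{L^1}\le C\kappa R$, Lemma \ref{free} and \eqref{pair} yield
\begin{equation}\label{delta}
\E'\sum_i\delta_i\le C\tau\sqrt N+\tau\,\E'D+C\kappa\tau^2NR.
\end{equation}

Now apply Lemma \ref{point} to each pair. We keep the first term of the minimum if $\theta_{ij}=1$, and the second if $\theta_{ij}=0$. As $|X_{ij}-Y_{ij}|\le\delta_i+\delta_j$, the bound \eqref{row} gives
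\[
D\le C_0\int_0^\tau\big(W(X)-W(Y)\big)dt+C\sum_i\delta_i+\frac CN\sum_{i\ne j}\int_0^\tau(1-\theta_{ij})w_2(Y_{ij})\,dt.
\]
By Lemma \ref{cancel}, \eqref{rest}, \eqref{delta} and $R^{-1/2}\le\sqrt N$,
\[
\E'D\le C\tau\sqrt N+C\tau\,\E'D+C\kappa\tau^2NR.
\]
For large $N$ the middle term is absorbed in the left-hand side.

Next, $H_1=\big(\nabla^2U_R(X)-\nabla^2U_R(Y)\big)+\big(\nabla^2U_R(Y)-\dot B\big)$. The first difference is controlled by $D/R$ and the second by \eqref{rest}. Thus
\[
\E'\int_0^\tau\|H_1\|_1\,dt\le\frac CR\big(\E'D+\tau\sqrt N\big)\le C\tau N\Big(\frac1m+\kappa\tau\Big).
\]
Using \eqref{B}, $1\le2\tau L$ and \eqref{param}, we conclude that
\begin{equation}\label{S1}
\E'S_1\le\frac{C\tau N}\omega\Big(\frac Lm+\kappa\tau\Big)+\frac{C\tau N}m\le C\tau N\omega.
\end{equation}

\subsection{Bound on $S_2$}

Assume $\kappa=1$, so that $R/r=L^3$. We have $|\nabla^2(\phi-\psi)(x)|\le C(|x|+\varepsilon)^{-3}\one_{|x|\le R}$. By \eqref{pair},
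\[
\E'\|H_2\|_1\le CN\int_{r<|x|+\varepsilon\le2R}\frac{dx}{(|x|+\varepsilon)^3}\le CN\log\frac{2R}r\le CN\log L.
\]
This is the only source of the double logarithm. It gives
\begin{equation}\label{S2}
\E'S_2\le C\tau N\omega.
\end{equation}

\subsection{Bound on $S_3$}

Assume again $\kappa=1$, and write $q_{ij}=q(X_{ij})$. Since $\omega\ge1$, we have $Q\ge(\frac12+q_{ij}^2)P_{ij}$, hence
\begin{equation}\label{PQ}
\|P_{ij}^{1/2}Q^{-1/2}\|\le\frac C{1+q_{ij}}.
\end{equation}
This holds for every pair, whatever the other particles do. Multiple encounters therefore need no separate treatment.

\medskip
{\bf The Hessian term.} If $|X_{ij}|+\varepsilon\le r$, then $q_{ij}\ge\frac12(|X_{ij}|+\varepsilon)^{-1}$. As $T_{ij}(A)=\frac12T_{ij}(A)P_{ij}$, the bounds \eqref{PQ} and \eqref{pair} give
\[
\E'\|H_3Q^{-1/2}\|_1\le\frac CN\sum_{i<j}\E'\frac{\one_{|X_{ij}|\le r}}{|X_{ij}|^2}\le CNr.
\]

{\bf The size of the metric.} Let $K$ be the block row matrix with blocks $q_{ij}P_{ij}^{1/2}$, so that $Q=\omega^2+KK^T$. Then
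\[
\|Q^{1/2}-\omega\|_1\le\tr(KK^T)^{1/2}=\|K\|_1\le C\sum_{i<j}q_{ij}.
\]
By \eqref{pair} its mean is at most $CN^2\int q\le CN^2r^2$.

\medskip
{\bf The variation of the metric.} By \eqref{PQ},
\[
\|Q^{-1/2}\dot QQ^{-1/2}\|_1\le C\sum_{i<j}\frac{|\dot q_{ij}|}{1+q_{ij}}\le C\sum_{i<j}|V_i-V_j|\,|\nabla\log(1+q)(X_{ij})|.
\]
The function $q$ is radial and nonincreasing. An integration by parts in the radius gives
\[
\int|\nabla\log(1+q)|\,dx\le8\pi\int_0^{2r}\rho\log(1+1/\rho)\,d\rho\le Cr^2L.
\]
The mean of this term is thus at most $CN^2r^2L=CN/L$.

Adding the three contributions,
\begin{equation}\label{S3}
\E'S_3\le C\tau N/L\le C\tau N\omega.
\end{equation}

\subsection{Conclusion of the proof}

Inserting \eqref{S1}, \eqref{S2} and \eqref{S3} in \eqref{split}, we find $\E'\Psi\le C\tau N\omega$.

Given $t\ge1$, take $n=\lceil tL\rceil$ and $\tau=t/n\in[1/(2L),1/L]$. By subadditivity,
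\[
\Gamma(J(t))\le\Gamma\big(G(Z(t))^{-1/2}\big)+\sum_{l=0}^{n-1}\Psi(Z(l\tau))+\Gamma\big(G(Z)^{1/2}\big).
\]
On $\{\sigma>t\}$, the trajectory starting from $Z(l\tau)$ has exit time larger than $\tau$. Applying \eqref{inv} to $\Psi\one_{\sigma>\tau}\ge0$, we see that the integral of the sum over $\{\sigma>t\}$ is at most $n\,\E'\Psi\le CN\omega t$.

Since $Q\ge\omega^2$, the two remaining terms add up to at most
\[
3N|\log\omega|+\frac1\omega\|Q(Z)^{1/2}-\omega\|_1.
\]
The last term vanishes if $\kappa=0$, and has mean at most $CN^2r^2\le CN$ if $\kappa=1$. This proves Theorem \ref{main}.\cqfd

\end{document}
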